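\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\title{Uniqueness of mixed equilibria for time-inconsistent stopping problems:\\ two discount rates versus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weighted discount functions for which the infinite-horizon time-inconsistent stopping problem with non-negative costs has a unique (weak) equilibrium. For a mixture of two discount rates there is exactly one equilibrium in Markovian mixed stopping times. This holds for every recurrent one-dimensional diffusion, every recurrent reversible diffusion in higher dimensions and several classes of transient diffusions, without monotonicity or smallness conditions on the data. The result is sharp: for every integrable weighted discount function with three or more rates we construct a positive recurrent one-dimensional problem with two equilibria, each consisting of a single local time push. We also obtain existence and uniqueness for the stochastic quasi-hyperbolic stopping game.
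\end{abstract}

\section{Introduction}

This paper asks whether the game-theoretic approach to time-inconsistent stopping predicts a definite behaviour. The problem is to find a stopping time $\tau$ that is a weak equilibrium for the cost function
\begin{equation}\label{cost}
J_\tau(x):=\E_x\left(\int_0^\tau h(s)f(X_s)ds+h(\tau)g(X_\tau)\right).
\end{equation}
Here (i) $h(t)=\int e^{-rt}dF(r)$ is a weighted discount function, $F$ being a distribution of discount rates, (ii) the costs $f$ and $g$ are non-negative, and (iii) $X$ is a diffusion in $\R^d$,
\begin{equation}\label{sde}
dX_t=\mu(X_t)dt+\sigma(X_t)dW_t,\qquad X_0=x.
\end{equation}
The basic time-inconsistent case is the pseudo-exponential discount function
\begin{equation}\label{two}
h(t)=pe^{-r_1t}+(1-p)e^{-r_2t},\qquad 0<r_1<r_2,\quad 0<p<1.
\end{equation}

Tan, Wei and Zhou \cite{TWZ} found a real options problem with the discount function \eqref{two} that has no pure equilibrium. Bodnariu, Christensen and Lindensj\"o \cite{BCL} then introduced local time pushed mixed stopping times. They proved a verification theorem for threshold strategies of this type and, by an ansatz, found an equilibrium for the real options problem. This leaves open what happens for general data, where no ansatz is available, and whether an equilibrium that has been found is the only one.

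We prove the following.
\begin{enumerate}
\item[(i)] For the discount function \eqref{two} there is \emph{exactly one} equilibrium in Markovian mixed stopping times, in any dimension, if $X$ is reversible and a condition at infinity holds (Theorem \ref{main}). Reversibility is automatic when $d=1$. The condition at infinity holds for all recurrent diffusions, for Brownian motion in $\R^d$, and in the real options problem.
\item[(ii)] For \emph{every} integrable $h$ such that $F$ has at least three points of support, there is a positive recurrent one-dimensional problem with smooth data and two equilibria (Theorem \ref{three}).
\item[(iii)] The condition at infinity cannot be omitted. For every integrable non-exponential $h$ there is a problem for Brownian motion with drift that has two equilibria (Theorem \ref{drift}).
\end{enumerate}
The equilibrium in (i) is also the unique stationary Markov perfect equilibrium of the stochastic quasi-hyperbolic stopping game (Corollary \ref{HL}). When $d=1$ and the data are smooth, it randomizes only through an explicit intensity and at most countably many local time pushes (Theorem \ref{structure}). Thus the two forms of randomization used in \cite{BCL} are the only ones that occur.

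Section \ref{sec:model} contains the model, Section \ref{sec:main} the positive results and Section \ref{sec:ex} the counterexamples. The standard results that we quote are stated in the appendix.

\subsection{Previous literature}

Consistent planning goes back to Strotz \cite{Strotz}. Weak equilibria for stopping problems are developed in \cite{CL18,CL20}, weighted discounting in \cite{EWZ}, and the different equilibrium concepts are compared in \cite{BWZ}. Much of the general theory concerns the maximization of a non-negative reward under decreasing impatience. There, monotone iterations produce pure mild equilibria, which are typically not unique \cite{HN,HZ}. In that setting Wang and Zhou \cite{WZ} recently constructed pure weak equilibria for multidimensional diffusions on a finite horizon. Such a result is impossible for \eqref{cost}, by \cite{TWZ}. Conditions for the convergence of penalization are given in \cite{LY}, and relaxed equilibria for mean field stopping problems are constructed in \cite{YY}. We know of no earlier uniqueness theorem for \eqref{cost} with general data.

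Several of our tools come from other work. General Markovian randomized stopping times are used for wars of attrition in \cite{CS,DGM}. The representation of a non-exponentially discounted payoff as an exponentially discounted one with an added running term appears in \cite[Lemma 2.1 and Remark 3.1]{WZ}.

For two rates we show that equilibria correspond to the solutions of a system resembling Bertucci's \cite{Ber} mixed solutions of mean field games of optimal stopping. Our existence proof adapts his penalization. Our uniqueness proof starts from the Lasry--Lions computation \cite{LL}, which he also uses. That computation alone does not suffice here, because the source term of our system is itself an unknown and the resulting quadratic form is indefinite. The main new point is that a second inequality makes the form positive definite for all $p,r_1,r_2$.

The determinant criterion in Section \ref{sec:ex} is suggested by the uniqueness criterion for linear complementarity problems in \cite{STW}. Theorem \ref{drift} is a diffusion analogue of the cyclic procrastination equilibria in \cite{OR}.

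\section{Model and problem formulation}\label{sec:model}

We work on a filtered probability space carrying the Wiener process $W$ and an independent unit exponential random variable $U$, known at time zero. We write $(\mathcal F^X_t)$ for the augmented filtration of $X$, $\theta$ for the shift, $\A$ for the generator, and $R_\alpha\varphi(x)=\E_x\int_0^\infty e^{-\alpha t}\varphi(X_t)dt$. Terminal costs vanish on $\{\tau=\infty\}$. The following assumption is always in force.

\begin{assumption}\label{A1}
The process $X$ lives, without explosion, on a connected open set $E\subset\R^d$. The coefficients $\mu,\sigma$ are continuous and $\sigma\sigma^\top$ is positive definite. The process is reversible, meaning that
\[
\A\varphi=\rho^{-1}\operatorname{div}(a\nabla\varphi)
\]
with $\rho>0$ continuous and $a=\rho\sigma\sigma^\top/2$ of class $C^1$. The function $f\geq0$ is continuous and not identically zero, and $g>0$ is bounded and $C^2$. The distribution $F$ is concentrated on $(0,\infty)$ and has a finite mean $\bar r$, and $\int(1+r)\sup_C R_rf\,dF(r)<\infty$ for each compact $C\subset E$.
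\end{assumption}

For $d=1$ reversibility is no restriction: take $a=\exp\int2\mu/\sigma^2$ and $\rho=2a/\sigma^2$.

Put $m(dx)=\rho(x)dx$, $\Gamma(\varphi,\psi)=\rho^{-1}\nabla\varphi\cdot a\nabla\psi$ and $\Gamma(\varphi)=\Gamma(\varphi,\varphi)$. For $y\in H^1_{loc}$ and a Radon measure $\nu$, the equation $\A y+\varphi=\nu$ means that
\[
\int\big(\varphi\psi-\Gamma(y,\psi)\big)dm=\int\psi\,d\nu\qquad\text{for all }\psi\in C^1_c(E).
\]
We let $\cW=\bigcap_{q<\infty}W^{2,q}_{loc}(E)\subset C^1(E)$, and fix relatively compact smooth domains $E_n\uparrow E$. For a stopping time $\tau$ we set
\[
w_\tau(x,r)=\E_x\left(\int_0^\tau e^{-rs}f(X_s)ds+e^{-r\tau}g(X_\tau)\right),\qquad
Z_\tau(x)=\int(\bar r-r)w_\tau(x,r)dF(r).
\]
Then $J_\tau=\int w_\tau(\cdot,r)dF(r)$. Both $J_\tau$ and $Z_\tau$ are locally bounded, and $Z_\tau\geq0$ because $w_\tau$ is non-increasing in $r$.

\begin{definition}[Mixed stopping times]
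A survival process is a right-continuous, non-increasing, $(\mathcal F_t^X)$-adapted process $S$ with values in $[0,1]$ such that $S_{T+t}=S_T\,(S_t\circ\theta_T)$ a.s.\ on $\{T<\infty\}$, for all $t\ge0$ and all $(\mathcal F^X_t)$-stopping times $T$. It defines the Markovian mixed stopping time
\[
\tau=\inf\{t\geq0:S_t\leq e^{-U}\},\qquad\text{for which}\quad \PP_x(\tau>t\mid\mathcal F^X_\infty)=S_t.
\]
We call $\tau$ admissible if $J_\tau$ is continuous and $Z_\tau$ is Borel and finely continuous, i.e., $t\mapsto Z_\tau(X_t)$ is a.s.\ right-continuous. Two such times are identified if their survival processes are indistinguishable under every $\PP_x$.
\end{definition}

\begin{remark}
The local time pushed mixed stopping times of \cite{BCL} correspond to
\begin{equation}\label{pushed}
S_t=I_{\{t<\tau^D\}}\exp\Big(-\sum_i\lambda_il_t^{x_i}-\int_0^t\lambda(X_s)ds\Big),
\end{equation}
where $\tau^D$ is the exit time from an open set $D$ and $l^x$ is the semimartingale local time. Admissibility in \cite{BCL} means that each $w_\tau(\cdot,r)$ is continuous. This implies admissibility in our sense, by dominated convergence.
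\end{remark}

Let $\tau_\eps=\inf\{t:|X_t-X_0|\geq\eps\}$. For a stopping time $\vartheta$, let $\tau\diamond\vartheta(\eps)$ equal $\vartheta$ on $\{\vartheta\leq\tau_\eps\}$ and $\tau_\eps+\tau\circ\theta_{\tau_\eps}$ otherwise, where the shifted time uses a fresh copy of $U$.

\begin{definition}[Equilibrium]
An admissible $\tau$ is a (weak) equilibrium if, for all $x\in E$ and all stopping times $\vartheta$,
\begin{equation}\label{eq}
\limsup_{\eps\searrow0}\frac{J_\tau(x)-J_{\tau\diamond\vartheta(\eps)}(x)}{\E_x(\tau_\eps)}\leq0.
\end{equation}
\end{definition}

This is the definition of \cite{BCL}, except that we allow all deviations $\vartheta$. By Theorem \ref{char} this makes no difference.

\subsection{Initial observations}

For a Markovian mixed stopping time $\tau$, write $Q_\alpha\varphi(x)=\E_x\int_0^\tau e^{-\alpha s}\varphi(X_s)ds$. In the case \eqref{two} we put
\[
\hat r=r_1+r_2-\bar r,\qquad c=p(1-p)(r_2-r_1)^2,\qquad z_\tau=\frac{w_\tau(\cdot,r_1)-w_\tau(\cdot,r_2)}{r_2-r_1}.
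\]
Direct calculation gives
\begin{equation}\label{alg}
\bar r\hat r-c=r_1r_2>0,\qquad(\bar r-r_i)(\hat r-r_i)=c\quad(i=1,2).
\end{equation}

\begin{proposition}\label{ident}
Every Markovian mixed stopping time satisfies
\begin{equation}\label{renew}
J_\tau(x)=\E_x\left(\int_0^\tau e^{-\bar rs}(f+Z_\tau)(X_s)ds+e^{-\bar r\tau}g(X_\tau)\right).
\end{equation}
In the case \eqref{two}, moreover, $Z_\tau=cz_\tau$ and $z_\tau=Q_{\hat r}J_\tau$.
\end{proposition}

\begin{proof}
We have $(\alpha-r)\int_0^te^{-\alpha s-r(t-s)}ds=e^{-rt}-e^{-\alpha t}$. Hence the Markov property, the multiplicativity of $S$ and Tonelli's theorem give
\begin{equation}\label{res}
w_\tau(\cdot,r)-w_\tau(\cdot,\alpha)=(\alpha-r)Q_\alpha w_\tau(\cdot,r)
\end{equation}
whenever both terms on the left are finite. Taking $\alpha=\bar r$ and integrating against $F$ yields \eqref{renew}. The identity $Z_\tau=cz_\tau$ is immediate. For the last claim take $\alpha=\hat r$ in \eqref{res} and use $\hat r-r_1=p(r_2-r_1)$ and $\hat r-r_2=-(1-p)(r_2-r_1)$.
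\end{proof}

For a locally bounded Borel function $\varphi\geq0$ we denote the value of the ordinary stopping problem by
\[
\mathcal V_\alpha[\varphi](x)=\inf_\vartheta\E_x\left(\int_0^\vartheta e^{-\alpha s}\varphi(X_s)ds+e^{-\alpha\vartheta}g(X_\vartheta)\right).
\]
Its properties are recalled in Lemma \ref{obst}. We write $V=\mathcal V_{\bar r}[f]$, and $J_\infty$ for the cost of never stopping. Note that $V>0$. Indeed, $(\bar r-\A)V=f\geq0$ near any zero of $V$. By the strong maximum principle a zero would force $V\equiv0$, and hence $f\equiv0$.

\section{Main theoretical results}\label{sec:main}

\subsection{A characterization of equilibria}

A uniqueness proof needs conditions that are necessary as well as sufficient. The following result holds for every $F$.

\begin{theorem}\label{char}
For an admissible $\tau$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\tau$ is an equilibrium;
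\item[(b)] \eqref{eq} holds at every $x$ for $\vartheta=0$ and for $\vartheta=\infty$;
\item[(c)] $J_\tau=\mathcal V_{\bar r}[f+Z_\tau]$;
\item[(d)] $J_\tau\in\cW$, $J_\tau\leq g$, and $(\A-\bar r)J_\tau+f+Z_\tau\geq0$ a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
We drop the index $\tau$ and put $k=\int rw(\cdot,r)dF(r)=\bar rJ-Z$. With $T=\vartheta\wedge\tau_\eps$, the strong Markov property gives
\begin{equation}\label{dev}
J_{\tau\diamond\vartheta(\eps)}(x)=\E_x\left(\int_0^Th(s)f(X_s)ds+I_{\{\vartheta\leq\tau_\eps\}}h(\vartheta)g(X_\vartheta)+I_{\{\vartheta>\tau_\eps\}}\int e^{-r\tau_\eps}w(X_{\tau_\eps},r)dF(r)\right).
\end{equation}
Clearly (a) implies (b), and (c) implies (d) by Lemma \ref{obst}.

\emph{(b) implies (c).} The deviation $\vartheta=0$ gives $J\leq g$. By Assumption \ref{A1} and the fine continuity of $k$,
\[
\int\frac{1-e^{-r\tau_\eps}}{\tau_\eps}\,w(X_{\tau_\eps},r)dF(r)\to k(x)
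\]
boundedly and $\PP_x$-a.s. So the deviation $\vartheta=\infty$, \eqref{dev} and Lemma \ref{exit} give
\begin{equation}\label{dynkin}
\liminf_{\eps\searrow0}\frac{\E_xJ(X_{\tau_\eps})-J(x)}{\E_x(\tau_\eps)}\geq(\bar rJ-f-Z)(x),\qquad x\in E.
\end{equation}
Let $Y=\mathcal V_{\bar r}[f+Z]$. Then $J\geq Y$ by \eqref{renew}. For the reverse inequality consider
\[
\Phi(x)=J(x)-Y(x)-\|g\|_\infty\E_x\big(e^{-\bar r\tau^{E_n}}\big).
\]
This function is continuous on $\overline{E_n}$, and it is non-positive on $\partial E_n$ and on $\{Y=g\}$. A positive maximum would therefore be attained at some $x\in E_n\cap\{Y<g\}$. Near such a point $\A Y=\bar rY-f-Z$ a.e. It\^o's formula, Lemma \ref{exit} and \eqref{dynkin} then give
\[
\liminf_{\eps\searrow0}\frac{\E_x\Phi(X_{\tau_\eps})-\Phi(x)}{\E_x(\tau_\eps)}\geq\bar r\Phi(x)>0,
\]
which is impossible at a maximum. Hence $\Phi\leq0$, and letting $n\to\infty$ gives $J\leq Y$.

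\emph{(d) implies (a).} In \eqref{dev} use $g\geq J$ and $e^{-y}\geq1-y$, and apply It\^o's formula to $J(X_T)$. Since $\A J\geq k-f$, the difference $J_{\tau\diamond\vartheta(\eps)}(x)-J(x)$ is at least
\[
\E_x\left(\int_0^T\big(k(X_s)-(1-h(s))f(X_s)\big)ds-I_{\{\vartheta\leq\tau_\eps\}}\bar r\vartheta J(X_\vartheta)-I_{\{\vartheta>\tau_\eps\}}\tau_\eps k(X_{\tau_\eps})\right).
\]
For a constant $C$ and small $\eps$, the absolute value of the integrand is at most
\[
\tau_\eps\Big(\sup_{s\leq\tau_\eps}|k(X_s)-k(X_{\tau_\eps})|+C(1-h(\tau_\eps))+CI_{\{0<\vartheta\leq\tau_\eps\}}\Big).
\]
The bracket is bounded and tends to zero a.s., so Lemma \ref{exit} yields \eqref{eq}.
\end{proof}

\subsection{Existence and uniqueness for two discount rates}

In the rest of Section \ref{sec:main} the discount function is \eqref{two}. The condition at infinity is the following.

\begin{assumption}\label{A2}
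At least one of these conditions holds.
\begin{enumerate}
\item[(A)] $X$ is recurrent.
\item[(B)] $E=\R^d$, $|\mu(x)|+|\sigma(x)|=o(|x|)$ as $|x|\to\infty$, and $m(\{|x|\leq R\})$ grows at most polynomially in $R$.
\item[(C)] The complement in $E$ of some compact set is the union of an open set on which $J_\infty<g$ and an open set on which $V=g$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Existence and uniqueness]\label{main}
For the discount function \eqref{two} there exists an equilibrium. Under Assumption \ref{A2} there is exactly one.
\end{theorem}

The proof occupies this subsection. We call a pair of bounded functions $J\in\cW$, $z\in H^1_{loc}$ a \emph{solution} if $J\leq g$, $z\geq0$, and there are a function $\eta\geq0$ and a Radon measure $\nu\geq0$ such that
\begin{align}
(\A-\bar r)J+f+cz&=\eta,&&\eta=0\ \text{ a.e.\ on }\{J<g\}\cup\{z>0\},\tag{I}\label{I}\\
(\A-\hat r)z+J&=\nu,&&\nu(\{J<g\})=0.\tag{II}\label{II}
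\end{align}
Here $\eta$ is the rate of loss from delaying, and $\nu/z$ will be the stopping intensity. We first show that equilibria and solutions are in one-to-one correspondence. We then show that there is exactly one solution.

\begin{proposition}\label{P1}
If $\tau$ is an equilibrium, then $(J_\tau,z_\tau)$ is a solution.
\end{proposition}

\begin{proof}
By Theorem \ref{char}, $J=\mathcal V_{\bar r}[f+cz]$. So $J$ and $z=Q_{\hat r}J$ are bounded. The function $\eta$ defined by \eqref{I} is non-negative and locally bounded, and it vanishes a.e.\ on $\{J<g\}$. Comparing It\^o's formula for $J$ with \eqref{renew} gives
\[
\E_x\left(\int_0^\tau e^{-\bar rs}\eta(X_s)ds+e^{-\bar r\tau}(g-J)(X_\tau)\right)=0.
\]
Both terms are non-negative. Hence, for every $x$ and $\PP_x$-a.s.,
\begin{equation}\label{compl}
\int_0^\tau\eta(X_s)ds=0,\qquad J(X_\tau)=g(X_\tau)\ \text{ on }\{\tau<\infty\}.
\end{equation}

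For $\varphi\in L^1(m)$ we have $\int\E_x|\varphi(X_s)-\varphi(x)|\,m(dx)\to0$ as $s\searrow0$. This follows from reversibility for $\varphi\in C_c(E)$, and in general by approximation, since $m$ is invariant. Take $\varphi=\eta I_{E_n}$. Along a sequence $t\searrow0$ we get $t^{-1}\int_0^t\varphi(X_s)ds\to\varphi(x)$, $\PP_x$-a.s., for a.e.\ $x$. By \eqref{compl} the left side is eventually zero on $\{\tau>0\}$, and this event has positive probability if $z(x)>0$. Thus $\eta=0$ a.e.\ on $\{z>0\}$, which proves \eqref{I}.

Next let
\[
y(x)=R_{\hat r}J(x)-z(x)=\E_x\int_0^\infty e^{-\hat rs}(1-S_s)J(X_s)ds.
\]
Since $S_{t+s}\leq S_s\circ\theta_t$, we have $e^{-\hat rt}\E_xy(X_t)\leq y(x)$. As $y$ is bounded and finely continuous, it is $\hat r$-excessive. Lemma \ref{exc} gives $z\in H^1_{loc}$ and the equation in \eqref{II} with $\nu\geq0$. By \eqref{compl}, no stopping occurs before $X$ leaves a ball whose closure lies in $\{J<g\}$. So $y$ is $\hat r$-harmonic in every such ball, and $\nu(\{J<g\})=0$.
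\end{proof}

\begin{proposition}\label{P2}
For each solution $(J,z)$ there is exactly one equilibrium $\tau$ with $J_\tau=J$ and $z_\tau=z$ a.e. Moreover, $V\leq J\leq J_\infty$.
\end{proposition}

\begin{proof}
By \eqref{I} and Lemma \ref{obst}, $J=\mathcal V_{\bar r}[f+cz]\geq V>0$. By \eqref{II} and Lemma \ref{exc}, we may choose the version of $z$ for which $R_{\hat r}J-z$ is $\hat r$-excessive. Then $z(X)$ is continuous, $0\leq z\leq R_{\hat r}J$ everywhere, and
\begin{equation}\label{dz}
dz(X_t)=(\hat rz-J)(X_t)dt+dL_t+dN_t.
\end{equation}
Here $N$ is a local martingale and $L$ is a continuous additive functional that increases only when $J(X)=g(X)$. Applying \eqref{dz} up to the exit time from a small ball shows that $z>0$ on $\{J<g\}$.

We have $J\leq R_{\bar r}(f+cz)\leq R_{\bar r}(f+cR_{\hat r}J)$. Proposition \ref{ident} with $\tau=\infty$ gives $J_\infty=R_{\bar r}(f+cR_{\hat r}J_\infty)$. Hence
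\[
\sup(J-J_\infty)^+\leq\frac{c}{\bar r\hat r}\sup(J-J_\infty)^+,
\]
and \eqref{alg} gives $J\leq J_\infty$.

\emph{Construction of $\tau$.} Let $T=\inf\{t\geq0:z(X_t)=0\}$, and let $\tau$ have the survival process
\begin{equation}\label{S}
S_t=I_{\{t<T\}}\exp\left(-\int_0^t\frac{dL_s}{z(X_s)}\right).
\end{equation}
Put $Y_i=J+(\bar r-r_i)z$. We claim that $Y_i=w_\tau(\cdot,r_i)$. Both sides equal $g$ on $\{z=0\}$, so suppose that $z(x)>0$. For a.e.\ $t<T$ we have $\eta(X_t)=0$. By \eqref{I}, \eqref{dz} and \eqref{alg}, and omitting local martingale terms, we obtain on $[0,T)$
\[
dY_i(X_t)=(r_iY_i-f)(X_t)dt+(\bar r-r_i)dL_t=(r_iY_i-f)(X_t)dt+\frac{(Y_i-g)(X_t)}{z(X_t)}dL_t.
\]
Consequently, again up to a local martingale,
\[
d\big(e^{-r_it}S_tY_i(X_t)\big)=e^{-r_it}\big(-S_tf(X_t)dt+g(X_t)dS_t\big).
\]
Stop at $n\wedge\tau^{E_n}\wedge\inf\{t:z(X_t)\leq1/n\}$, up to which all terms are bounded, and let $n\to\infty$. Since $Y_i(X)$ is continuous and $Y_i(X_T)=g(X_T)$ on $\{T<\infty\}$, we get
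\[
Y_i(x)=\E_x\left(\int_{[0,T)}e^{-r_it}\big(S_tf(X_t)dt-g(X_t)dS_t\big)+e^{-r_iT}S_{T-}g(X_T)\right)=w_\tau(x,r_i).
\]
Therefore $J_\tau=J$ and $z_\tau=z$. So $\tau$ is admissible, and it is an equilibrium by Theorem \ref{char}(d).

\emph{Uniqueness of $\tau$.} Let $\tilde S$ be the survival process of an equilibrium with the same pair $(J,z)$. By fine continuity the two versions of $z$ agree everywhere, so that
\[
z(x)=\E_x\int_0^\infty e^{-\hat rs}\tilde S_sJ(X_s)ds.
\]
Since $J>0$, the zero-one law gives $\tilde S_0=I_{\{z(X_0)>0\}}$. By multiplicativity, $\tilde S$ vanishes from time $T$ on. Furthermore,
\[
e^{-\hat rt}\tilde S_tz(X_t)+\int_0^te^{-\hat rs}\tilde S_sJ(X_s)ds
\]
is an $(\mathcal F_t^X)$-martingale. By \eqref{dz}, $\int(z(X)d\tilde S+\tilde S_-dL)$ is then a local martingale of finite variation. All $(\mathcal F_t^X)$-local martingales are continuous, so it vanishes. Thus $d\tilde S=-\tilde S_-dL/z(X)$ on $[0,T)$, and $\tilde S=S$.
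\end{proof}

\begin{proposition}\label{P3}
There exists a solution.
\end{proposition}

\begin{proof}
Let $\mathcal K=\{z\in L^2_{loc}(E):0\leq z\leq\|g\|_\infty/\hat r\}$ and fix $n\geq1$. For $z\in\mathcal K$ define
\[
J=\mathcal V_{\bar r}[f+cz],\qquad\lambda=n\big(1-n(g-J)\big)^+,\qquad
\Theta z(x)=\E_x\int_0^\infty e^{-\hat rt-\int_0^t\lambda(X_s)ds}J(X_t)dt.
\]
Then $\Theta z\in\mathcal K\cap\cW$ and $(\hat r+\lambda-\A)\Theta z=J$. Let $0\leq\chi\in C_c^\infty(E)$. Testing this equation with $\chi^2\Theta z$ and with $\chi$ gives
\begin{equation}\label{bounds}
\int\chi^2\Gamma(\Theta z)dm+\int\chi\lambda\,\Theta z\,dm\leq C_\chi,
\end{equation}
with $C_\chi$ independent of $z$ and $n$. In particular, $\Theta(\mathcal K)$ is relatively compact in $L^2_{loc}$.

If $z_j\to z$ in $\mathcal K$, then $|\mathcal V_{\bar r}[f+cz_j]-J|\leq cR_{\bar r}|z_j-z|\to0$ pointwise. Hence $\Theta z_j\to\Theta z$ by dominated convergence. The Schauder--Tychonoff theorem now gives a fixed point $z_n$. Let $J_n,\lambda_n$ be the associated functions, and put
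\[
\eta_n=(\A-\bar r)J_n+f+cz_n,\qquad\nu_n=\lambda_nz_nm.
\]

By Lemma \ref{obst} the $\eta_n$ are locally bounded, uniformly in $n$. So $(J_n)$ is bounded in each $W^{2,q}_{loc}$. Using \eqref{bounds}, we pass to a subsequence along which $J_n\to J\in\cW$ locally uniformly, $z_n\to z$ in $L^2_{loc}$ and weakly in $H^1_{loc}$, $\eta_n\to\eta$ weakly in $L^2_{loc}$, and $\nu_n\to\nu$ vaguely. The equations in \eqref{I} and \eqref{II} hold in the limit.

On a compact subset of $\{J<g\}$, both $\eta_n$ and $\lambda_n$ vanish for large $n$. Thus $\eta$ and $\nu$ vanish on $\{J<g\}$. Finally, $\eta_n$ is carried by $\{J_n=g\}$, where $\lambda_n=n$. So \eqref{bounds} gives $\int\chi\eta_nz_n\,dm=O(1/n)$, and hence $\eta z=0$ a.e.
\end{proof}

\begin{proposition}\label{P4}
Under Assumption \ref{A2} there is at most one solution.
\end{proposition}

\begin{proof}
Let $(J,z)$ and $(\tilde J,\tilde z)$ be solutions, and put $u=J-\tilde J$ and $v=z-\tilde z$. For test functions $\varphi$,
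\begin{align}
\int\big(\Gamma(u,\varphi)+(\bar ru-cv)\varphi\big)dm+\int\varphi(\eta-\tilde\eta)dm&=0,\label{du}\\
\int\big(\Gamma(v,\varphi)+(\hat rv-u)\varphi\big)dm+\int\varphi\,d(\nu-\tilde\nu)&=0.\label{dv}
\end{align}
Equation \eqref{du} extends to compactly supported $\varphi\in H^1$. We have $u\geq0$ on $\{J=g\}$ and $u\leq0$ on $\{\tilde J=g\}$. Also $z\eta=\tilde z\tilde\eta=0$. Therefore
\begin{equation}\label{signs}
u(\eta-\tilde\eta)\geq0,\qquad u\,(\nu-\tilde\nu)\geq0,\qquad v(\eta-\tilde\eta)=-z\tilde\eta-\tilde z\eta\leq0.
\end{equation}

Let $\psi=\chi^2$, where $\chi\in\cW$ has compact support. Subtract \eqref{du} with $\varphi=\psi v$ from \eqref{dv} with $\varphi=\psi u$. Using \eqref{signs} and the identity $\Gamma(v,\psi u)-\Gamma(u,\psi v)=\Gamma(uv,\psi)-2v\Gamma(u,\psi)$, we find
\begin{equation}\label{in1}
\int\psi\big(cv^2+(\hat r-\bar r)uv-u^2\big)dm\leq\int\big(uv\A\psi+2v\Gamma(u,\psi)\big)dm.
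\end{equation}
The quadratic form on the left is indefinite. However, \eqref{du} with $\varphi=\psi u$ also gives
\begin{equation}\label{in2}
\int\psi\big(\Gamma(u)+\bar ru^2-cuv\big)dm\leq\frac12\int u^2\A\psi\,dm.
\end{equation}
Multiply \eqref{in2} by $\kappa=(\bar r+\hat r)/c$ and add it to \eqref{in1}. By \eqref{alg}, the resulting quadratic form in $(u,v)$ is
\begin{equation}\label{form}
cv^2+(\hat r-\bar r)uv-u^2+\kappa(\bar ru^2-cuv)=\frac{(cv-\bar ru)^2+r_1r_2u^2}{c},
\end{equation}
which is positive definite. Moreover, $2v\Gamma(u,\psi)\leq\kappa\psi\Gamma(u)+4v^2\Gamma(\chi)/\kappa$. So there is a constant $C=C(p,r_1,r_2)$ such that
\begin{equation}\label{key}
\int\chi^2(u^2+v^2)dm\leq C\int(u^2+v^2)\big(|\A\chi^2|+\Gamma(\chi)\big)dm.
\end{equation}
It remains to remove the cutoff. Recall that $u$ and $v$ are bounded.

\emph{Case (A).} Fix a closed ball $B\subset E_1$, and let $\xi_n(x)$ be the probability of reaching $B$ before leaving $E_n$. Recurrence implies that $\xi_n\uparrow1$ and that the capacities $\int\Gamma(\xi_n)dm$ tend to zero \cite[Section 1.6]{FOT}. Take $\chi_n=\Phi(\xi_n)$, where $\Phi$ is smooth, equals $0$ near $0$ and equals $1$ near $1$. Since $\A\xi_n=0$ on $E_n\setminus B$,
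\[
|\A\chi_n^2|+\Gamma(\chi_n)=\big(|(\Phi^2)''|+(\Phi')^2\big)(\xi_n)\,\Gamma(\xi_n).
\]
So the right side of \eqref{key} tends to zero, and Fatou's lemma gives $u=v=0$.

\emph{Case (B).} Let $\mathcal I(R)=\int_{|x|\leq R}(u^2+v^2)dm$. Take $\chi(x)=\chi_0(x/R)$, where $\chi_0$ is smooth, equals $1$ for $|x|\leq1$ and vanishes for $|x|\geq2$. Then \eqref{key} gives $\mathcal I(R)\leq o(1)\mathcal I(2R)$ as $R\to\infty$. Since $\mathcal I$ grows at most polynomially, iteration gives $\mathcal I\equiv0$.

\emph{Case (C).} Let $C_0$ be the compact set in (C), and recall that $V\leq J\leq J_\infty$. On the open set where $J_\infty<g$ we have $\eta=0$ and $\nu=0$. On the open set where $V=g$ we have $J=V=g$ and $\eta=(\A-\bar r)V+f+cz\geq cz$, so that $z=0$ there. The same holds for the second solution. Hence $\eta-\tilde\eta$ and $\nu-\tilde\nu$ vanish off $C_0$, and the bounded functions $y_i=u+(\bar r-r_i)v$ satisfy $(\A-r_i)y_i=0$ off $C_0$.

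Take $\chi\in C_c^\infty(E)$ equal to $1$ near $C_0$. Then $\varphi_i=(r_i-\A)((1-\chi)y_i)$ is bounded with compact support, and It\^o's formula gives $(1-\chi)y_i=R_{r_i}\varphi_i$. It follows that $y_1,y_2$, and therefore $u,v$, belong to the Dirichlet space $\mathcal H$ of the appendix. By density, \eqref{du} holds for $\varphi=u$ and $\varphi=v$. Equation \eqref{dv} holds for $\varphi=\chi u$. It also holds for $\varphi=(1-\chi)u$, which is a limit in $\mathcal H$ of test functions vanishing near $C_0$. Thus \eqref{in1} and \eqref{in2} hold with $\psi\equiv1$, and \eqref{form} gives $u=v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence follows from Propositions \ref{P3} and \ref{P2}. Under Assumption \ref{A2}, any two equilibria give the same solution by Propositions \ref{P1} and \ref{P4}. They coincide by Proposition \ref{P2}.
\end{proof}

\subsection{Further results for two discount rates}

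An equilibrium cost function is $C^1$ and lies below $g$. So the smooth fit condition $\nabla J=\nabla g$ holds on $\{J=g\}$ in every dimension. In dimension one we can also describe the randomization. Put
\[
\zeta=\frac{(\bar r-\A)g-f}{c}.
\]

\begin{theorem}\label{structure}
Let $d=1$ and $\zeta\in C^2(E)$. Let $\tau$ be an equilibrium, and write $J=J_\tau$, $z=z_\tau$ and $D=\{z>0\}$. Let $D_0$ be the set of points of $D$ that are accumulation points of $\{J=g\}$. Then $J\in C^2(D)$, and the survival process has the form \eqref{pushed} with at most countably many points $x_i\in D\cap\{J=g\}$ and
\[
\lambda=\frac{g+(\A-\hat r)\zeta}{\zeta}\,I_{D_0},\qquad\lambda_i=\frac{z'(x_i+)-z'(x_i-)}{2z(x_i)}.
\]
\end{theorem}

\begin{proof}
By \eqref{II}, $z$ is continuous and $az'$ is locally of bounded variation. On $D$ we have $\A J=\bar rJ-f-cz$, so $J\in C^2(D)$. The first derivative of $g-J\geq0$ vanishes at its zeros, so its second derivative vanishes on $D_0$. Hence $z=\zeta$ on $D_0$.

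It follows that $b=a(z-\zeta)'$ vanishes at all but countably many points of $D\cap\{J=g\}$. The non-atomic part of the derivative of a function of bounded variation does not charge a level set of that function \cite[Propositions 3.73 and 3.92]{AFP}. On $D$ the measure
\[
\nu=b'+(\A\zeta-\hat rz+J)m
\]
is carried by $\{J=g\}$. Its non-atomic part is therefore $I_{D_0}(g+(\A-\hat r)\zeta)m$, and its atoms are the jumps of $az'$. The It\^o--Tanaka formula gives $L_t=\int l_t^y\,\nu(dy)/(2a(y))$. The result now follows from \eqref{S}.
\end{proof}

\begin{remark}
In the real options problem of \cite{TWZ,BCL}, $X$ is a driftless geometric Brownian motion, $f(x)=x$ and $g=K$. Condition (C) holds, since $J_\infty$ is linear and $V=K$ for large $x$. The equilibrium of Theorem \ref{main} is therefore the one found in \cite{BCL}. Here $\zeta=(\bar rK-x)/c$, and Theorem \ref{structure} returns the intensity $(\hat rx-r_1r_2K)/(\bar rK-x)$ obtained there.
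\end{remark}

In the stochastic quasi-hyperbolic model of Harris and Laibson \cite{HaL}, applied to stopping by Grenadier and Wang \cite{GW}, each self is in control for an exponential time. Let its rate be $r_2-r_1$. Each self discounts at the rate $r_1$ and multiplies all costs incurred after its replacement by $p$. If the later selves use $\tau$, the cost to the current self of using $\vartheta$ is
\begin{equation}\label{HLcost}
\E_x\left(\int_0^\vartheta e^{-r_2s}\varphi_\tau(X_s)ds+e^{-r_2\vartheta}g(X_\vartheta)\right),\qquad\varphi_\tau=f+p(r_2-r_1)w_\tau(\cdot,r_1).
\end{equation}
An admissible $\tau$ is a stationary Markov perfect equilibrium if $\vartheta=\tau$ minimizes \eqref{HLcost} for every $x$. This notion involves no first-order approximation.

\begin{corollary}\label{HL}
The stationary Markov perfect equilibria of this game are the weak equilibria for \eqref{two}. In particular, there is exactly one under Assumption \ref{A2}.
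\end{corollary}

\begin{proof}
By \eqref{res}, the cost \eqref{HLcost} of $\vartheta=\tau$ is $J_\tau$. By Lemma \ref{obst} and It\^o's formula, $\tau$ is therefore optimal if and only if $J_\tau\in\cW$, $J_\tau\leq g$ and $(\A-r_2)J_\tau+\varphi_\tau\geq0$. Since $\varphi_\tau-r_2J_\tau=f+Z_\tau-\bar rJ_\tau$, this is condition (d) of Theorem \ref{char}.
\end{proof}

\section{Problems with several equilibria}\label{sec:ex}

In this section $E=\R$, $f$ is bounded, and $F$ is any distribution with
\begin{equation}\label{mom}
\int(r+r^{-1})dF(r)<\infty.
\end{equation}
Equivalently, $h$ is integrable and $h'(0+)$ is finite. This includes all finite mixtures of exponentials and the generalized hyperbolic functions $(1+\beta t)^{-\gamma}$ with $\gamma>1$.

\subsection{Candidate equilibria given by local time pushes}

Let $P$ be a single point. If $f$ and the coefficients are constant, $P$ may also be a lattice. Let $\Psi$ be a positive multiple of $\sum_{y\in P}l^y$, and let $\tau$ have the survival process $e^{-\Psi}$. Put
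\[
b_r=R_rf,\qquad\Pi_r(x)=\E_x\int_0^\infty e^{-rt}d\Psi_t.
\]
Fix $y\in P$ and suppose that $g$ equals a constant $\gamma$ on $P$. Split the integral defining $\Pi_r$ at $\tau$. Since $\E_x\int_0^\tau e^{-rt}d\Psi_t=\E_xe^{-r\tau}$, this gives $\E_xe^{-r\tau}=\Pi_r(x)/(1+\Pi_r(y))$. Hence
\begin{equation}\label{wpush}
w_\tau(x,r)=b_r(x)-\Pi_r(x)\frac{b_r(y)-\gamma}{1+\Pi_r(y)}.
\end{equation}
We choose $\gamma>0$ so that $J_\tau(y)=\gamma$, that is,
\begin{equation}\label{gamma}
\int\frac{b_r(y)-\gamma}{1+\Pi_r(y)}dF(r)=0.
\end{equation}
Denote the resulting bounded cost function by $J^\Psi$. It does not depend on the values of $g$ outside $P$.

\begin{lemma}\label{pair}
Let $\Psi_1,\Psi_2$ be as above, with $P_1,P_2$ either two points or two translates of one lattice. If $J^{\Psi_1}>J^{\Psi_2}$ on $P_1$ and $J^{\Psi_2}>J^{\Psi_1}$ on $P_2$, then there is a smooth bounded $g>0$ for which both stopping times are equilibria.
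\end{lemma}

\begin{proof}
The measure $(r-\A)\Pi_r$ does not depend on $r$. Apply $\A-r$ to \eqref{wpush} in the sense of distributions and integrate against $F$. By \eqref{gamma} the singular term cancels, leaving $(\A-\bar r)J_\tau+f+Z_\tau=0$. In particular $J^{\Psi_i}\in C^2$.

By Theorem \ref{char}(d), it suffices to find $g\geq\max(J^{\Psi_1},J^{\Psi_2})$ with $g=J^{\Psi_i}$ on $P_i$. Near a point of $P_i$ the maximum equals $J^{\Psi_i}$, so we may take a tangent parabola with large curvature there. Join these pieces to a large constant by a partition of unity, periodically in the lattice case.
\end{proof}

\subsection{Three or more discount rates}

\begin{theorem}\label{three}
Suppose that \eqref{mom} holds and that the support of $F$ contains at least three points. Then there are a positive recurrent diffusion $dX_t=\sigma(X_t)dW_t$ on $\R$ with smooth $\sigma>0$, and smooth bounded costs $f\geq0$ and $g>0$, for which there are two equilibria with different cost functions. Each consists of a single local time push.
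\end{theorem}

\begin{proof}
We first verify the inequalities of Lemma \ref{pair} in a limiting model whose speed measure has two atoms, and then approximate. All covariances are taken with respect to $F$.

\emph{Step 1: the limiting model.} Let $m_\infty=\delta_1+\delta_2$. Define $R_r(\cdot,y)$ and $b_r$ on $[0,3]$ by
\begin{align*}
-R_r(\cdot,y)''+rR_r(\cdot,y)m_\infty&=\delta_y,&&R_r(0,y)=R_r(3,y)=0,\\
-b_r''+rb_rm_\infty&=\delta_2,&&b_r(0)=0,\quad b_r(3)=1/r.
\end{align*}
For $x,y\in(0,3)$, the maximum principle shows that $R_r(x,y)$ and $b_r(y)$ are strictly decreasing in $r$. They are bounded by $G(x,y)=(x\wedge y)(3-x\vee y)/3$ and by $1/r$, respectively. Hence
\[
M(x,y):=\Cov\big(R_r(x,y),b_r(y)\big)\in(0,\infty).
\]
We claim that
\begin{equation}\label{det}
\det\big(M(y_i,y_j)\big)_{i,j=1,2}<0\qquad\text{for }y_2=5/2\text{ and }y_1<2\text{ close to }2.
\end{equation}

Since $R_r(x,y)=G(x,y)-r\sum_{j=1,2}G(x,j)R_r(j,y)$, we have
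\[
M(x,y)=\sum_{j=1,2}G(x,j)\kappa_j(y),\qquad\kappa_j(y)=-\Cov\big(rR_r(j,y),b_r(y)\big).
\]
The functions $\kappa_j$ are continuous, and $\det(G(y_i,j))=(2-y_1)/6>0$ for $y_1\in(1,2)$. So it suffices to show that $\det(\kappa_i(y_j))<0$ when $y_1=2$.

Write $e_\alpha=1/(r+\alpha)$. Solving the two linear equations at the points $1$ and $2$ gives
\[
R_r(1,2)=\frac{e_1-e_3}2,\quad R_r(2,2)=\frac{e_1+e_3}2,\quad b_r(2)=\frac{2e_0+e_3}3,\quad b_r(5/2)=\frac{5e_0+e_3}6.
\]
For $y\in[2,3)$ we have $R_r(j,y)=(3-y)R_r(j,2)$. Since $re_\alpha=1-\alpha e_\alpha$, it follows that
\[
\kappa_1(y)=\frac{3-y}2\Cov(e_1-3e_3,b_r(y)),\qquad\kappa_2(y)=\frac{3-y}2\Cov(e_1+3e_3,b_r(y)).
\]
At $(y_1,y_2)=(2,5/2)$ this gives $\det(\kappa_i(y_j))=-\Delta/8$, where
\[
\Delta=\Cov(e_1,e_0)\Cov(e_3,e_3)-\Cov(e_1,e_3)\Cov(e_3,e_0).
\]
Now $\Delta$ is the determinant of the $3\times3$ matrix $(\int\varphi_i\psi_j\,dF)$ with $\varphi=(1,e_1,e_3)$ and $\psi=(1,e_0,e_3)$. By Andr\'eief's identity, it equals $\frac16\int\det(\varphi_i(s_j))\det(\psi_i(s_j))\,dF^{\otimes3}(s)$. The determinant of the values of $(1,e_\alpha,e_\beta)$ at $s_1,s_2,s_3$ is
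\[
(\beta-\alpha)\frac{\prod_{i<j}(s_j-s_i)}{\prod_i(s_i+\alpha)(s_i+\beta)}.
\]
Therefore
\[
\Delta=\iiint\frac{\prod_{i<j}(s_j-s_i)^2}{\prod_is_i(s_i+1)(s_i+3)^2}\,dF(s_1)dF(s_2)dF(s_3).
\]
This is positive precisely when $F$ has at least three points of support, which proves \eqref{det}.

\emph{Step 2: two small pushes.} Define $J^{\lambda,y}$ in the limiting model by integrating \eqref{wpush} against $F$, with $\Pi_r=\lambda R_r(\cdot,y)$ and with $\gamma$ given by \eqref{gamma}. As $\lambda\searrow0$ we have $\gamma\to\int b_r(y)dF(r)$, and so
\[
J^{\lambda,y}(x)=\int b_r(x)dF(r)-\lambda M(x,y)+o(\lambda).
\]
By \eqref{det} we can choose a ratio $\lambda_2/\lambda_1$ with
\[
\frac{M(y_1,y_1)}{M(y_1,y_2)}<\frac{\lambda_2}{\lambda_1}<\frac{M(y_2,y_1)}{M(y_2,y_2)}.
\]
For sufficiently small $\lambda_1,\lambda_2$ in this ratio,
\begin{equation}\label{cross}
J^{\lambda_1,y_1}(y_1)>J^{\lambda_2,y_2}(y_1),\qquad J^{\lambda_2,y_2}(y_2)>J^{\lambda_1,y_1}(y_2).
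\end{equation}
We fix such $y_i$ and $\lambda_i$.

\emph{Step 3: approximation.} Let $f:\R\to[0,1]$ be smooth, with $f=0$ on $(-\infty,4/3]$ and $f=1$ on $[5/3,\infty)$. Let $\beta_n$ be a smooth probability density supported in $[-1/n,1/n]$, and put
\[
\rho_n(x)=n\beta_n(x)+\beta_n(x-1)+\beta_n(x-2)+n\beta_n(x-3)+e^{-x^2}/n,\qquad\sigma_n=\sqrt{2/\rho_n}.
\]
The diffusion with generator $\rho_n^{-1}d^2/dx^2$ is in natural scale on $\R$ and has the finite speed measure $m_n=\rho_ndx$. It is therefore non-explosive and positive recurrent. Let $R_r^n(x,y)$ be its resolvent density with respect to $m_n$, and let $b^n_r=R_r^nf$.

Fix $r>0$, and let $u_n$ be either $R^n_r(\cdot,y)$ or $b_r^n-f/r$. Then $u_n$ lies in the Dirichlet space and solves $-u_n''+ru_nm_n=\pi$, with $\pi=\delta_y$ or $\pi=r^{-1}f''dx$. Hence
\[
\mathcal E_n:=\int(u_n')^2dx+r\int u_n^2dm_n=\int u_nd\pi\leq C\sup_{[-1,4]}|u_n|\leq C'\mathcal E_n^{1/2}.
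\]
The last inequality holds uniformly in $n$ because $m_n([-1,4])\geq1$. Thus $\mathcal E_n$ is bounded, and $(u_n)$ is bounded and equicontinuous on $[-1,4]$. Every limit point vanishes at $0$ and $3$, since $m_n$ has mass at least $n$ near these points, and it solves $-u''+rum_\infty=\pi$ on $(0,3)$. So $R_r^n(\cdot,y)\to R_r(\cdot,y)$ and $b_r^n\to b_r$ on $[0,3]$.

Take $\Psi_i=\lambda_il^{y_i}/2$, for which $\Pi_r=\lambda_iR^n_r(\cdot,y_i)$. We have $0\leq b_r^n\leq1/r$ and $0\leq\Pi_r(x)/(1+\Pi_r(y_i))\leq1$. So \eqref{mom} and dominated convergence in \eqref{gamma} and \eqref{wpush} give $J^{\Psi_i}\to J^{\lambda_i,y_i}$ on $[0,3]$ as $n\to\infty$. By \eqref{cross}, Lemma \ref{pair} applies for large $n$.
\end{proof}

\begin{corollary}
Let $F$ satisfy \eqref{mom}. The equilibrium cost function is unique in every problem with a recurrent state process satisfying Assumption \ref{A1} if and only if the support of $F$ has at most two points. The same equivalence holds if only one-dimensional problems are considered.
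\end{corollary}

\begin{proof}
If the support is one point, then $Z_\tau=0$, and Theorem \ref{char} shows that the equilibrium cost function is $V$. The other cases are Theorems \ref{main} and \ref{three}.
\end{proof}

\subsection{Brownian motion with drift}

\begin{theorem}\label{drift}
Suppose that \eqref{mom} holds and that $F$ is not a point mass. Let $dX_t=dt+\sigma dW_t$ and $f\equiv1$. For every sufficiently small $\sigma>0$ there is a smooth periodic $g>0$ for which there are two equilibria with different cost functions. In particular, Assumption \ref{A2} cannot be omitted from the uniqueness statement of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Let $\Psi_1=\sigma^{-2}\sum_{j\in\mathbb Z}l^{2j}$ and $\Psi_2=\sigma^{-2}\sum_{j\in\mathbb Z}l^{2j+1}$. Then $J^{\Psi_2}(x)=J^{\Psi_1}(x+1)$, and both functions have period $2$. By Lemma \ref{pair} it suffices to show that $J^{\Psi_1}(0)>J^{\Psi_1}(1)$.

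For $\Psi_1$ we have $b_r=1/r$ and, with $\omega=\sqrt{1+2r\sigma^2}$,
\[
\Pi_r(x)=\frac1\omega\sum_{j\in\mathbb Z}\exp\left(\frac{(2j-x)-\omega|2j-x|}{\sigma^2}\right).
\]
As $\sigma\searrow0$, summing the geometric series gives $\Pi_r(0)\to1/(1-e^{-2r})$ and $\Pi_r(0)-\Pi_r(1)\to1/(1+e^{-r})$. By \eqref{wpush}, \eqref{gamma} and dominated convergence,
\[
J^{\Psi_1}(0)-J^{\Psi_1}(1)\to-\int\frac{1/r-\gamma_0}{1+e^{-r}}\,d\tilde F(r),\qquad d\tilde F(r)=\frac{1-e^{-2r}}{2-e^{-2r}}\,dF(r),
\]
where $\gamma_0$ is determined by $\int(1/r-\gamma_0)d\tilde F(r)=0$. The function $1/r$ is strictly decreasing, $1/(1+e^{-r})$ is strictly increasing, and $\tilde F$ is not concentrated at a point. The limit is therefore positive.
\end{proof}

\appendix
\section{Appendix}

\subsection{Standard results}

Under Assumption \ref{A1} the martingale problem for \eqref{sde} is well posed, so all $(\mathcal F_t^X)$-local martingales are continuous \cite[Section III.4]{JS}. From every starting point, $X$ spends no time in Lebesgue null sets and It\^o's formula holds for functions in $\cW$ \cite[Chapter 2]{Kry}. The resolvent maps bounded Borel functions into $\cW$, and the interior $W^{2,q}$ estimates and the strong maximum principle hold for $\A$ \cite[Chapters 8 and 9]{GT}. The resolvent also maps $L^2(m)$ into the Dirichlet space $\mathcal H$, which is the closure of $C_c^\infty(E)$ in the norm $(\int(\Gamma(\varphi)+\varphi^2)dm)^{1/2}$ \cite{FOT}.

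\begin{lemma}\label{obst}
Let $\alpha>0$ and let $\varphi\geq0$ be locally bounded and Borel. Then $Y=\mathcal V_\alpha[\varphi]$ is the unique bounded function in $\cW$ such that $Y\leq g$ and $\eta=(\A-\alpha)Y+\varphi$ is non-negative and vanishes a.e.\ on $\{Y<g\}$. Moreover, $\eta\leq((\A-\alpha)g+\varphi)^+$ a.e.
\end{lemma}

\begin{proof}
On $E_n$, with boundary values $g$, this is the classical obstacle problem \cite[Chapter 3]{BL}. Its solutions lie between $0$ and $g$. They satisfy the bound on $\eta$ because $\A Y=\A g$ a.e.\ on $\{Y=g\}$. By the interior estimates, a subsequence converges to a bounded solution on $E$. It\^o's formula identifies any bounded solution with $\mathcal V_\alpha[\varphi]$.
\end{proof}

Recall that $y\geq0$ is $\alpha$-excessive if $e^{-\alpha t}\E_xy(X_t)\uparrow y(x)$ as $t\searrow0$, for every $x$.

\begin{lemma}\label{exc}
Let $\alpha>0$. A bounded function agrees a.e.\ with an $\alpha$-excessive function $y$ if and only if it lies in $H^1_{loc}$ and $\nu=(\alpha-\A)y$ is a non-negative Radon measure. In this case $y$ is Borel, and the following hold under every $\PP_x$. The process $y(X)$ is continuous. There is a finite, continuous, non-decreasing additive functional $L$ such that
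\[
y(X_t)-\alpha\int_0^ty(X_s)ds+L_t
\]
is a local martingale. The measure $dL$ is carried by $\{t:X_t\in\operatorname{supp}\nu\}$.
\end{lemma}

This is the potential theory of symmetric diffusions with an absolutely continuous resolvent; see \cite[Chapters 2, 4 and 5]{FOT} and \cite[Section IV.3]{BG}. The measure $\nu$ is the Revuz measure of $L$. Non-explosion ensures that bounded supersolutions are non-negative, and absolute continuity removes the exceptional set of starting points.

\subsection{A result on the exit time $\tau_\eps$}

\begin{lemma}\label{exit}
If the random variables $Y_\eps$ are uniformly bounded and tend to zero $\PP_x$-a.s.\ as $\eps\searrow0$, then $\E_x(\tau_\eps Y_\eps)/\E_x(\tau_\eps)\to0$.
\end{lemma}

\begin{proof}
Near $x$, the function $\A|\cdot-x|^2$ lies between two positive constants. By Dynkin's formula, $\E_x(\tau_\eps)\geq\eps^2/C$ for small $\eps$, and the mean exit time from the ball of radius $\eps$ around $x$ is at most $C\eps^2$ from every starting point. The Markov property then gives $\E_x(\tau_\eps^2)\leq2C^2\eps^4$. The claim follows from the Cauchy--Schwarz inequality.
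\end{proof}

\end{document}
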